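\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=27mm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the multiplicity formula for $(\GSp_4(E),\GSp_4(F))$}
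\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields. We give a short proof of Hengfei Lu's theorem on the $\GSp_4(F)$-invariant linear forms on representations in generic $L$-packets of $\GSp_4(E)$. Its generic cases merge into one formula, whose upper and lower bounds both come from a single degenerate principal series. We then deduce the Prasad conjecture for $\GSp_4$. Each of the two statements is corrected for one family of representations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $E/F$ be a quadratic extension of $p$-adic fields, with $p$ arbitrary. Write $\sigma$ for its nontrivial automorphism, $\omega_{E/F}$ for its quadratic character, $\nu$ for the absolute value of $E$, and $D$ for the quaternion division algebra over $F$. A representation is $(H,\chi)$-distinguished if it carries a nonzero linear form transforming under the subgroup $H$ by the character $\chi$; we omit $\chi$ when it is trivial. For an irreducible smooth representation $\tau$ of $\GSp_4(E)$, put
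\[m(\tau)=\dim\Hom_{\GSp_4(F)}(\tau,\C).\]
The analogous number for generic representations of $\GL_n(E)$ is known from \cite{Fl,Ma1}. Lu \cite{Lu} computed $m(\tau)$ on all generic $L$-packets by means of the theta correspondence. Later work on Galois pairs of classical groups treats representations induced from cuspidal ones \cite{MO} and sums over certain discrete $L$-packets \cite{BW}. To our knowledge, \cite{Lu} contains the only earlier proof of the full theorem.

By Gan--Takeda \cite{GT2}, a generic $\tau$ has a theta lift $\Pi\boxtimes\omega_\tau$ to $\GSO_{3,3}(E)$. Here $\omega_\tau$ is the central character and $\Pi$ is the representation of $\GL_4(E)$ with Langlands parameter $\phi_\tau$. We call $\tau$
\begin{itemize}
\item \emph{endoscopic} if it is a theta lift $\theta(\pi_1\boxtimes\pi_2)$ from $\GSO_{2,2}(E)$;
\item \emph{exceptional} if it is induced from the representation $\nu\otimes\nu^{-1/2}\pi$ of the Klingen parabolic subgroup, with $\pi$ an essentially square-integrable representation of $\GL_2(E)$.
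\end{itemize}
A principal series $\pi(\chi_1,\chi_2)$ of $\GL_2(E)$ is \emph{of type $\pi_0$} if $\chi_1\neq\chi_2$ and both are trivial on $F^\times$.

\begin{theorem}\label{main}
Let $\tau$ be an irreducible representation of $\GSp_4(E)$ with $\omega_\tau|_{F^\times}=1$.
\begin{enumerate}[(i)]
\item If $\tau$ is a theta lift from $\GO_{4,0}(E)$, then $m(\tau)=0$.
\item If $\tau=\theta(\pi_1\boxtimes\pi_2)$ is generic and endoscopic, then
\[m(\tau)=\begin{cases}
2&\text{if both $\pi_i$ are $\GL_2(F)$-distinguished and neither is of type $\pi_0$;}\\
1&\text{if both $\pi_i$ are $\GL_2(F)$-distinguished and at least one is of type $\pi_0$;}\\
1&\text{if $\pi_1\not\cong\pi_2$ and $\pi_1^\sigma\cong\pi_2^\vee$;}\\
1&\text{if $\pi_1\cong\pi_2$ is $(\GL_2(F),\omega_{E/F})$- but not $\GL_2(F)$-distinguished;}\\
0&\text{otherwise.}\end{cases}\]
\item If $\tau$ is generic and not endoscopic, then $m(\tau)=1$ if $\phi_\tau$ is conjugate-orthogonal and $m(\tau)=0$ otherwise. For non-exceptional $\tau$, the condition holds if and only if $\Pi$ is $\GL_4(F)$-distinguished.
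\end{enumerate}
\end{theorem}

We prove (ii) and (iii) together. Let $a(\tau)=1$ if $\phi_\tau$ is conjugate-orthogonal. Let $b(\tau)=1$ if $\tau=\theta(\pi_1\boxtimes\pi_2)$ is endoscopic and both $\pi_i$ are $D^\times$-distinguished. In the remaining cases let these numbers be $0$. Then for every generic $\tau$ with $\omega_\tau|_{F^\times}=1$,
\begin{equation}\label{formula}
m(\tau)=a(\tau)+b(\tau).
\end{equation}

This leads to the conjecture of Prasad \cite{P3} for $\GSp_4$. Let $\sigma$ act on $\GSp_4(\C)$ by $g\mapsto\mathrm{sim}(g)^{-1}g$. Let $F(\phi_\tau)$ be the set of equivalence classes of parameters $WD_F\to\GSp_4(\C)\rtimes\Gal(E/F)$ which extend $\phi_\tau$.

\begin{theorem}\label{prasad}
Let $\tau$ belong to a generic $L$-packet of $\GSp_4(E)$. Then
\[\dim\Hom_{\GSp_4(F)}(\tau,\omega_{E/F})=\begin{cases}|F(\phi_\tau)|&\text{if $\tau$ is generic,}\\0&\text{otherwise,}\end{cases}\]
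unless $\tau=\theta(\pi(\chi,\chi)\boxtimes\pi_2)$, where $\chi|_{F^\times}=\omega_{E/F}$ and $\pi_2$ is $(D^\times,\omega_{E/F})$-distinguished. In that case the dimension is $2$ and $|F(\phi_\tau)|=1$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{Lu}, with the following changes to the arXiv text, to which all our comparisons refer.
\begin{itemize}
\item In (ii), $\tau$ itself is assumed generic, as in the version proved in \cite[\S4]{Lu}. In the fourth line we follow case (B3) of that proof; Lu's statement interchanges the two characters.
\item Lu states (iii) in terms of $\Pi$ for exceptional $\tau$ too. That version is false (Remark \ref{speh}).
\item The last case of Theorem \ref{prasad} is not excluded in \cite[Theorem 1.2]{Lu} (see Remark \ref{degree}).
\end{itemize}
We do not treat Lu's further results on the inner form $\GSp_{1,1}$ and on $\PGSp_4$.
\end{remark}

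Our framework is Lu's. From \cite{Lu} we take the base change see-saw (which goes back to \cite{P2}), the orbit filtration of the degenerate principal series $I(s)$ of $\GSp_8(F)$, the upper bound at $s=1/2$, the use of $s=-1/2$ for existence, and the way of discarding the determinant character. Lemma \ref{six} is also found there. All of this is proved again below. Three observations shorten the argument.
\begin{enumerate}[(1)]
\item For generic non-exceptional $\tau$, the boundary orbits of $I(1/2)$ contribute no homology in any degree. So $m(\tau)$ \emph{equals} the dimension of the space of maps $I(1/2)\to\tau$, and quotients of $I(1/2)$ give lower bounds. This replaces Lu's second degenerate principal series on $\GO_{4,4}(F)$ with its six orbits, the big theta lifts from $\GO_{2,2}(E)$, and the analytic continuation of invariant distributions.
\item The contribution of $\GO_{4,0}(F)$ is bounded by that of $\GO_{5,1}(F)$, which is a $\GL_2(D)$-period on $\GL_4(E)$. So it is at most one, and part (i) needs no separate see-saw.
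\item The structure of the big theta lift to $\GO_{2,2}(E)$ is then irrelevant. Its possible composition factors suffice, and they are visible in one Jacquet module of $\Pi$.
\end{enumerate}

In \S\ref{s:theta} we list the results on $\GSp_4$ and $\GL_n$ that we quote, and \S\ref{s:big} contains two lemmas on big theta lifts. Theorem \ref{main} is proved in \S\ref{s:main} and Theorem \ref{prasad} in \S\ref{s:prasad}.

\section{The local theta correspondences for $\GSp_4$}\label{s:theta}
\subsection{Notation}
\begin{itemize}
\item $G=\GSp_4(E)=\GSp(W)$ and $H=\GSp_4(F)$. Similitude characters are written $\lambda$, and $G^\natural=\{g\in G:\lambda(g)\in F^\times\}$.
\item $P_r\subset G$ is the stabilizer of an isotropic subspace of dimension $r\in\{0,1,2\}$. Its Levi factor is $\GL_r(E)\times\GSp_{4-2r}(E)$, where $\GL_r(E)\subset\Sp(W)$ and $\GSp_0=\GL_1$.
\item $J_r(\tau)$ is the normalized Jacquet module along $P_r$, and $\chi\rtimes\pi$ is the normalized induction from $P_1$.
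\item $\delta_S$ is the modulus character of a group $S$. A character is \emph{positive} if its values are positive reals.
\item $V_{2,2}=\Mat_2(F)$ and $V_{4,0}=D$ carry the reduced norm. Adding a hyperbolic plane gives $V_{3,3}$ and $V_{5,1}$. All four spaces split over $E$.
\item $\rho^*=(\rho^\sigma)^\vee$ is the conjugate dual of a representation of the Weil--Deligne group $WD_E$.
\end{itemize}

\subsection{The Weil representation}
Take an even-dimensional quadratic space $V$ of trivial discriminant and a polarized symplectic space $W'=X\oplus Y$ over a $p$-adic field. As in \cite[\S2]{GT1}, the Weil representation $\omega$ of $\Sp(W')\times\Oo(V)$ on $\mathcal S(X\otimes V)$ extends to the pairs of similitudes $(g,h)$ with $\lambda(g)\lambda(h)=1$ by
\begin{equation}\label{weil}
\omega(g,h)f=|\lambda(h)|^{-\frac18\dim V\dim W'}\,\omega(g_1)(f\circ h^{-1}),\qquad g_1=g\cdot\mathrm{diag}(\lambda(g)^{-1},1).
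\end{equation}
The pairs of scalars $(t,t^{-1})$ act trivially. If $W'=W$ and $V$ is split over $E$ of dimension $n\in\{4,6\}$, the big theta lift of $\tau$ is $\Theta_n(\tau)=(\omega\otimes\tau^\vee)_{\Sp(W)}$. It is a representation of $\GO(V)$ of finite length, and $\theta_n(\tau)$ denotes its maximal semisimple quotient. We shall use the following fact of Rallis \cite[Appendix]{Ra}:
\begin{equation}\label{det}
\Hom_{\Oo(V)}(\mathcal S(V^k),\det)=0\qquad\text{if }k<\dim V.
\end{equation}

For $B=\Mat_2(F)$ or $D$, the action $x\mapsto g_1x\bar g_2$ maps $B^\times\times B^\times$ onto $\GSO(B)$. The action on Hermitian $2\times2$ matrices over $B$ maps $\GL_2(B)\times F^\times$ onto $\GSO(V_{3,3})$, respectively $\GSO(V_{5,1})$; see \cite[\S3]{GT1}. Over $E$ these groups become $\GL_2(E)^2$ and $\GL_4(E)\times E^\times$, whence the notation $\pi_1\boxtimes\pi_2$ and $\Pi\boxtimes\mu$.

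\subsection{Representations of $\GSp_4(E)$}
\begin{theorem}[{\cite[Main Theorem]{GT1}, \cite[Theorem 1.1 and \S3]{GT2}}]\label{GT}\leavevmode
\begin{enumerate}[(a)]
\item The theta lifts from $\GO_{4,0}(E)$ are the nongeneric essentially tempered representations, and $\Theta_6$ vanishes on them. For any other irreducible $\tau$, the restriction of $\theta_6(\tau)$ to $\GSO_{3,3}(E)$ is the irreducible representation $\Pi\boxtimes\omega_\tau$ with $\phi_\Pi=\phi_\tau$. One has $\mathrm{sim}\,\phi_\tau=\omega_\tau$.
\item If $\Theta_4(\tau)\ne0$, then $\tau=\theta(\pi_1\boxtimes\pi_2)$ and $\phi_\tau=\phi_{\pi_1}\oplus\phi_{\pi_2}$, with $\omega_{\pi_i}=\omega_\tau$. If $\pi_1\not\cong\pi_2$, then $\theta_4(\tau)$ is induced from $\pi_1\boxtimes\pi_2$. Otherwise it is the extension of $\pi_1\boxtimes\pi_1$ which is a theta lift from $\GL_2(E)$.
\item If $\tau$ is generic, then $L(s,\Sym^2\phi_\tau\otimes\omega_\tau^{-1})$ is regular at $s=1$. If in addition $\tau$ is not endoscopic and $\phi_\tau$ is reducible, then $\phi_\tau=\phi_\pi\oplus\chi\phi_\pi$ and $\tau$ is a constituent of $\chi\rtimes\pi$, with $\chi\neq1$ and $\pi$ essentially square-integrable.
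\end{enumerate}
\end{theorem}

Let $\pi$ be an irreducible generic representation of $\GL_2(E)$. We need two facts from \cite{ST} (see also \cite[Lemma 5.1]{GT2}). First, $1\rtimes\pi$ is either irreducible or the sum of an irreducible generic and an irreducible nongeneric essentially tempered representation. Second, if $\pi$ is essentially square-integrable, then $\nu^{-1}\rtimes\pi\cong\nu\rtimes\nu^{-1}\pi$ is irreducible, and so exceptional. The exceptional representation $\nu\rtimes\nu^{-1/2}\pi$ has central character $\omega_\pi$ and parameter $\nu^{1/2}\phi_\pi\oplus\nu^{-1/2}\phi_\pi$; it is not endoscopic. Finally, the geometric lemma gives, up to semisimplification,
\begin{equation}\label{jacquet}
J_1(\chi\rtimes\pi)=\chi\otimes\pi+\chi^{-1}\otimes\chi\pi+\sum_{\alpha\otimes\beta}\alpha\beta^{-1}\otimes\pi(\chi\beta,\beta),
\end{equation}
where $\alpha\otimes\beta$ runs over the normalized Jacquet module of $\pi$. For a twisted Steinberg representation, $\alpha\beta^{-1}=\nu$.

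\subsection{The distinction problems for $\GL_2$ and $\GL_4$}
By \cite[\S\S3--4]{GGP}, an irreducible $\rho\cong\rho^*$ is conjugate-orthogonal or conjugate-symplectic, but not both. A parameter $\phi\cong\phi^*$ has one of these signs if and only if its irreducible constituents of the other sign have even multiplicity.

\begin{theorem}\label{GL}\leavevmode
\begin{enumerate}[(a)]
\item An irreducible representation $\Pi$ of $\GL_4(E)$ has at most one $\GL_2(B)$-invariant form up to scalars, for $B=\Mat_2(F)$ and for $B=D$.
\item An irreducible generic representation of $\GL_n(E)$ is $\GL_n(F)$-distinguished if and only if its parameter is conjugate-orthogonal.
\item An irreducible generic representation of $\GL_2(E)$ is $D^\times$-distinguished if and only if it is $\GL_2(F)$-distinguished and not of type $\pi_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is due to Flicker \cite{Fl} and, for $B=D$, to Coniglio-Guilloton \cite[Appendix]{Co}; we recall the argument. Let $\sigma$ act on $\Mat_4(E)$ with fixed points $\Mat_2(B)$. For $g\in\GL_4(E)$, the solutions $y$ of $g\sigma(g)^{-1}y=y\sigma(g)^{-1}g$ form a $\sigma$-stable $E$-space containing $g$. Hence there is a solution in $\GL_2(B)$, and $g\mapsto\sigma(g)^{-1}$ preserves every double coset of $\GL_2(B)$. The Gelfand--Kazhdan criterion bounds the product of the multiplicities for $\Pi$ and $\Pi^\vee$ by $1$. The two are equal, because $g\mapsto{}^t\bar g^{-1}$ preserves $\GL_2(B)$ and takes $\Pi$ to $\Pi^\vee$.

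Part (b) is \cite[Theorem 5.2]{Ma1}, expressed through parameters as in \cite[\S6]{GR}. Part (c) for discrete series is \cite[Theorem C]{P1}. Since $D^\times$ is transitive on $\mathbb P^1(E)$ with stabilizer $E^\times$, the representation $\pi(\chi_1,\chi_2)$ is $D^\times$-distinguished exactly when $\chi_1\chi_2^\sigma=1$. Comparison with (b) finishes (c).
\end{proof}

\section{The big theta lifts of a generic representation}\label{s:big}
In this section $\tau$ is generic, $\phi=\phi_\tau$ and $\mu=\omega_\tau$.

\begin{lemma}\label{six}
If $\tau$ is not exceptional, then $\Pi$ is generic and $\Theta_6(\tau)=\theta_6(\tau)$.
\end{lemma}
\begin{proof}
If $\phi$ is irreducible, then $\Pi$ is generic. Otherwise, by Theorem \ref{GT}, $\phi=\rho_1\oplus\rho_2$ with two-dimensional summands of determinants $\mu\chi^{\mp1}$, where $\chi\neq\nu^{\pm1}$. (In the endoscopic case $\chi=1$.) Then
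\[\phi\otimes\phi^\vee=(\Sym^2\phi)\mu^{-1}\oplus\chi\oplus\chi^{-1}\oplus(\rho_1\otimes\rho_2)\mu^{-1},\]
and the last term is also a summand of the first. So $L(s,\phi\otimes\phi^\vee)$ is regular at $s=1$, which means that $\Pi$ is generic.

Write $\tau|_{\Sp(W)}=\bigoplus\tau_i$ with $\tau_i$ irreducible. On $\Oo_{3,3}(E)$ we have $\Theta_6(\tau)=\bigoplus\Theta_6(\tau_i)$ by \cite[Lemma 2.2]{GT1}, and hence $\theta_6(\tau)=\bigoplus\theta_6(\tau_i)$. By \cite[Proposition C.4 and its proof]{GI}, a nonzero big theta lift from $\Sp_{2n}$ to $\Oo_{n+1,n+1}$ is a quotient of a standard module. (Irreducible tempered representations count as standard modules, and $p=2$ is allowed by \cite{GT3}.) For $\tau_i$, the Langlands quotient of this module occurs in $\theta_6(\tau)$. Being generic, $\Pi$ equals its own standard module. The formation of standard modules commutes with restriction to $\SO_{3,3}(E)$, so the standard modules in question are semisimple on $\SO_{3,3}(E)$. Thus $\Theta_6(\tau)$ is semisimple on the finite index subgroup $E^\times\SO_{3,3}(E)$, and therefore on $\GO_{3,3}(E)$.
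\end{proof}

\begin{lemma}\label{four}
If $\tau=\theta(\pi_1\boxtimes\pi_2)$, then the $\pi_i$ are generic, and each composition factor of $\Theta_4(\tau)$ on $\GSO_{2,2}(E)$ is $\pi_1\boxtimes\pi_2$ or $\pi_2\boxtimes\pi_1$.
\end{lemma}
\begin{proof}
By Lemma \ref{six}, $\Pi$ is the full induced representation $\pi_1\times\pi_2$ and the $\pi_i$ are generic. Write the split six-dimensional space as $\ell\oplus V\oplus\ell^*$, where the isotropic line $\ell$ is stabilized by the parabolic subgroup $P\subset\GL_4(E)$ of type $(2,2)$. The element $\mathrm{diag}(g_1,g_2)$ acts on $\ell$ by $\det g_1$ and on $V$ as $(g_1,g_2)$. The map
\[\mathcal S(X\otimes(\ell\oplus V\oplus\ell^*))\to\mathcal S(X\otimes V),\qquad f\mapsto\int_{X\otimes\ell}f(u+\,\cdot\,)\,du\]
is evaluation at the origin in the mixed model. So it is onto, $\Sp(W)$-equivariant and invariant under the unipotent radical of $P$. By \eqref{weil}, it commutes with $(g_1,g_2)$ up to the factor $\nu(\det g_1)^2\nu(\det g_1g_2)^{-1}=\delta_P^{1/2}$. Hence $\Theta_4(\tau)$ is a quotient of the normalized Jacquet module along $P$ of $\Theta_6(\tau)=\Pi$. The semisimplification of this Jacquet module is
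\[\pi_1\otimes\pi_2+\pi_2\otimes\pi_1+\sum\pi(\alpha_1,\alpha_2)\otimes\pi(\beta_1,\beta_2),\]
where $\alpha_i\otimes\beta_i$ runs over the Jacquet module of $\pi_i$. On $\Theta_4(\tau)$ both copies of $\GL_2(E)$ have central character $\mu=\alpha_i\beta_i$. So a term of the last sum can contribute only if $\alpha_2=\beta_1$ and $\beta_2=\alpha_1$. Then $\pi_1$ and $\pi_2$ both equal the generic constituent of $\pi(\alpha_1,\beta_1)$. It has both exponents $\alpha_1\otimes\beta_1$ and $\beta_1\otimes\alpha_1$, so it is not a twisted Steinberg representation. Thus $\pi(\alpha_1,\beta_1)$ is irreducible and the term is $\pi_1\otimes\pi_2$ again.
\end{proof}

\section{The $\GSp_4(F)$-periods}\label{s:main}
Throughout this section $\tau$ is irreducible and $\omega_\tau|_{F^\times}=1$. As $\tau^\vee\cong\tau\otimes(\omega_\tau^{-1}\circ\lambda)$, we have $\tau^\vee\cong\tau$ on $G^\natural$. We abbreviate $m(\tau),a(\tau),b(\tau)$ to $m,a,b$.

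\subsection{The see-saw identity}
Let $\mathbb W$ be the space $W$ viewed over $F$, with the form $\mathrm{tr}_{E/F}\langle\,,\rangle$. Then $G^\natural\subset\GSp(\mathbb W)=\GSp_8(F)$. Let $V=V_{i,j}$ be one of our four quadratic spaces; note that $\lambda(\GO(V))=F^\times$. The $\Oo(V)$-coinvariants of the Weil representation of $(\mathbb W,V)$ form a representation $R_{i,j}$ of $\GSp_8(F)$.

The Weil representations of $(\mathbb W,V)$ and $(W,V\otimes E)$, for additive characters $\psi$ and $\psi\circ\mathrm{tr}_{E/F}$, act on the same space $\mathcal S(V^4)$. They agree on $\Sp(W)$ because this group is perfect. By \eqref{weil} they then agree on all pairs $(g,h)\in G^\natural\times\GO(V)$ with $\lambda(g)\lambda(h)=1$. Computing the invariant forms on $\omega\otimes\tau^\vee$ under this group in two ways, we get
\begin{equation}\label{seesaw}
h_{i,j}:=\dim\Hom_{G^\natural}(R_{i,j},\tau)=\dim\Hom_{\GO(V_{i,j})}(\Theta_{i+j}(\tau),\C).
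\end{equation}

\begin{proposition}\label{values}
Let $\tau$ be generic and not exceptional. Then $h_{3,3}=a$ and $h_{5,1}\le1$. If $b=0$, then $h_{4,0}=0$. If $b=1$, then $h_{4,0}$ and $h_{2,2}$ are both nonzero.
\end{proposition}
\begin{proof}
A $\GSO(V)$-invariant form on a representation of $\GO(V)$ is the sum of a $\GO(V)$-invariant form and a form on which $\Oo(V)$ acts by $\det$. For $\dim V=6$, a form of the second kind on $\Theta_6(\tau)$ vanishes by \eqref{det} with $k=4$. By Lemma \ref{six}, $h_{3,3}$ and $h_{5,1}$ are therefore the dimensions of the spaces of $\GL_4(F)$- and $\GL_2(D)$-invariant forms on the generic representation $\Pi$. Theorem \ref{GL} gives the first assertion.

If $h_{4,0}\neq0$, then some composition factor of $\Theta_4(\tau)$ is $(D^\times\times D^\times)$-distinguished, so $b=1$ by Lemma \ref{four}. Conversely, let $b=1$. By Theorem \ref{GL}(c), $\theta_4(\tau)$ is $\GSO(V)$-distinguished for both $V=V_{4,0}$ and $V=V_{2,2}$. If $\pi_1\not\cong\pi_2$, it is $\GO(V)$-distinguished by Frobenius reciprocity. If $\pi_1\cong\pi_2$, it is a theta lift from $\GL_2(E)$, and the same conclusion follows from \eqref{det} with $k=2$.
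\end{proof}

\subsection{The degenerate principal series}
Let $\mathbf P\subset\GSp_8(F)$ be the stabilizer of a Lagrangian $L\subset\mathbb W$, so that $\delta_{\mathbf P}(p)=|\det(p|_L)|_F^5\,|\lambda(p)|_F^{-10}$. Let $I(s)$ be the normalized induction of $\delta_{\mathbf P}^{s/5}$, for $s$ real, and put
\[d(s)=\dim\Hom_{G^\natural}(I(s),\tau).\]
By \cite{Ra}, the map sending $f$ to $g\mapsto\omega(g,h)f(0)$ embeds $R_{3,3},R_{5,1}$ in $I(1/2)$ and $R_{2,2},R_{4,0}$ in $I(-1/2)$. Set $R=R_{3,3}\cap R_{5,1}$. Kudla and Rallis \cite{KR} (see also \cite[Proposition 7.2]{GI}) show that, as representations of $\Sp_8(F)$, the modules $R$, $R_{2,2}$, $R_{4,0}$ are irreducible and
\begin{gather*}
I(1/2)=R_{3,3}+R_{5,1},\qquad R_{3,3}/R\cong R_{2,2},\qquad R_{5,1}/R\cong R_{4,0},\\
I(-1/2)/(R_{2,2}\oplus R_{4,0})\cong R.
\end{gather*}
These isomorphisms hold for $\GSp_8(F)$. Indeed, the two sides of each differ at most by a character of $\lambda$. That character is quadratic because the centre acts trivially, and positive because the cuspidal supports consist of positive characters. So it is trivial. Applying $\Hom_{G^\natural}(-,\tau)$ gives
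\begin{equation}\label{ineq}
h_{2,2}+h_{4,0}\le d(1/2)\le h_{3,3}+h_{4,0},\qquad h_{4,0}\le h_{5,1},\qquad h_{3,3}\le h_{2,2}+d(-1/2).
\end{equation}

\subsection{Double cosets}
We now compare $d(\pm1/2)$ with $m$. Let $H_i(S,-)$ be the derived functors of the coinvariants on smooth representations of $S$. We use two standard vanishing criteria. All $H_i(S,\rho)$ vanish if $z-1$ is invertible on $\rho$ for some central $z\in S$. They also vanish if $S=\GL_r(E)\times S'$ and $\rho|_{\GL_r(E)}$ has finite length and no constituent with the cuspidal support of the trivial representation.

\begin{lemma}\label{orbits}
There is a $G^\natural$-stable filtration $0=I_{-1}\subset I_0\subset I_1\subset I_2=I(s)$ with
\[H_i(G^\natural,(I_r/I_{r-1})\otimes\tau)\cong H_i(\GL_r(E)\times\GSp_{4-2r}(F),\,\eta_{r,s}\otimes J_r(\tau)).\]
Here $\eta_{r,s}$ is the positive character which is trivial on the scalars $F^\times$ and equals $\nu^{s+r/2}\circ\det$ on $\GL_r(E)$.
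\end{lemma}
\begin{proof}
Write $E=F(\epsilon)$ with $\sigma(\epsilon)=-\epsilon$. On a Lagrangian $L\subset\mathbb W$, the form $\epsilon^{-1}\langle\,,\rangle$ is $F$-valued and alternating. Its radical is $U=L\cap\epsilon L$, an isotropic $E$-subspace of some dimension $r\le2$, and $L/U$ is an $F$-form of $U^\perp/U$. By Witt's theorem, $r$ determines the $G^\natural$-orbit of $L$. Let $I_r$ consist of the sections supported on the open set $\dim U\le r$.

The stabilizer of $L$ consists of the elements preserving $U$ and $L/U$. Up to conjugation in $G$, which does not change $\tau$, it is the product of $\GL_r(E)\times\GSp_{4-2r}(F)$ with the whole unipotent radical of $P_r$. Its modulus character is the restriction of $\delta_{P_r}$. Shapiro's lemma and the exactness of the Jacquet functor give the formula with $\eta_{r,s}=\delta_{\mathbf P}^{1/2+s/5}\delta_{P_r}^{-1/2}$. On $\GL_r(E)$ the exponent of $\nu\circ\det$ is $(s+\frac52)-\frac{5-r}{2}$.
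\end{proof}

Note that $d(s)$ is the dimension of the dual of $H_0(G^\natural,I(s)\otimes\tau)$, and $m$ is that of the dual of $H_0(G^\natural,I_0\otimes\tau)$.

\begin{proposition}\label{half}
If $\tau$ is essentially tempered, or generic and not exceptional, then $m=d(1/2)$.
\end{proposition}
\begin{proof}
By the long exact sequence, it suffices to show that the homology in Lemma \ref{orbits} vanishes for $s=1/2$ and $r=1,2$. By the two criteria, this can fail only if
\begin{enumerate}[(1)]
\item $\GL_1(E)$ acts by $\nu^{-1}$ on a constituent of $J_1(\tau)$, or
\item a constituent of $J_2(\tau)$ has cuspidal support $\{\nu^{-2},\nu^{-1}\}$ on $\GL_2(E)$.
\end{enumerate}
Casselman's criterion excludes both for essentially tempered $\tau$. Let $\tau$ be generic and not exceptional. In case (2), $\tau$ has the cuspidal support of a twisted Steinberg representation of $G$. Being generic, it is that representation, which is essentially tempered and so already excluded.

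In case (1), $\tau$ embeds in $\nu^{-1}\rtimes\pi$ for an irreducible generic $\pi$. Since $\tau$ is not exceptional, $\pi$ is a principal series $\pi(\chi\beta,\beta)$ with $\chi\neq\nu^{\pm1}$. Now $\nu^{-1}\rtimes\pi$ has the same constituents as $\chi\rtimes\pi(\nu^{-1}\beta,\beta)$. Its generic constituent $\tau$ therefore lies in $\chi\rtimes\pi'$ with $\pi'$ a twisted Steinberg representation. By \eqref{jacquet}, the only characters of $\GL_1(E)$ in $J_1(\tau)$ are among $\chi^{\pm1}$ and $\nu$. This contradicts (1).
\end{proof}

\begin{corollary}\label{nongeneric}
If $\tau$ is nongeneric and essentially tempered, then $m=0$.
\end{corollary}
\begin{proof}
By \eqref{ineq}, $m=d(1/2)\le h_{3,3}+h_{5,1}$. Both terms vanish by \eqref{seesaw}, since $\Theta_6(\tau)=0$.
\end{proof}

\begin{proposition}\label{minushalf}
If $\tau$ is generic and $d(-1/2)\neq0$, then $m\neq0$.
\end{proposition}
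\begin{proof}
For $s=-1/2$, the group $H_0$ in Lemma \ref{orbits} is nonzero for some $r$. If $r=0$ we are done. If $r=2$, then $J_2(\tau)$ has a one-dimensional quotient. So $\tau$ embeds in a representation induced from a character of $P_2$, which is impossible for generic $\tau$.

Let $r=1$. As $\eta_{1,-1/2}=1$, some constituent $1\otimes\pi'$ of $J_1(\tau)$ is $\GL_2(F)$-distinguished. In particular $\tau\subset1\rtimes\pi$ for an irreducible generic $\pi$, and \eqref{jacquet} shows that $\pi'\cong\pi$. Let $l\neq0$ be a $\GL_2(F)$-invariant form on $\pi$. Since $\delta_{P_1}^{1/2}$ restricts to $\delta_{P_1\cap H}$, the integral over the closed orbit
\[f\longmapsto\int_{(P_1\cap H)\backslash H}l(f(h))\,dh\]
is a nonzero $H$-invariant form on $1\rtimes\pi$. By Corollary \ref{nongeneric} it vanishes on the nongeneric summand, if there is one. So it is nonzero on $\tau$.
\end{proof}

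\subsection{The exceptional representations}
\begin{proposition}\label{exceptional}
If $\tau=\nu\rtimes\nu^{-1/2}\pi$ is exceptional, then $m=a$, and $a=1$ if and only if $\pi^\sigma\cong\pi^\vee$.
\end{proposition}
\begin{proof}
The representation $\pi$ is unitary, because $\omega_\pi=\omega_\tau$ is trivial on $F^\times$. Put $\kappa(t,g)=\nu(t^2/\det g)^{1/2}$ on the Levi factor of $P_1$, so that $\delta_{P_1}=\kappa^4$. Then $\tau$ is the space of sections of an equivariant sheaf on $\mathbb P(W)$ with stalk $\kappa^3\pi$. An $H$-orbit with stabilizer $S$ contributes $H_*(S,\kappa^3\delta_S^{-1}\pi)$ to $H_*(H,\tau)$. For a line $\ell\subset W$, write $\ell+\sigma\ell=U\otimes E$ with $U\subset F^4$. There are three orbits.
\begin{itemize}
\item $U$ is a line. Then $S=P_1\cap H$, and $t\in\GL_1(F)$ acts by $|t|_F^{6-4}$. The homology vanishes.
\item $U$ is a Lagrangian plane. Then $S=(E^\times\times F^\times)\ltimes N$, where $N$ is the unipotent radical of the stabilizer of $U$ in $H$. The action of $N$ on $\ell^\perp/\ell$ is given by evaluating binary quadratic forms over $F$ at an irrational point. So $N$ maps onto the upper unipotent subgroup of $\GL_2(E)$. Consider the element acting by $c\in F^\times$ on $U$ and trivially on a complementary Lagrangian. It maps to $(c,\mathrm{diag}(c,1))$, and $\kappa^3=\delta_S=|c|_F^3$ on it. The space $\pi_N$ is zero unless $\pi$ is a twisted Steinberg representation, and then $\mathrm{diag}(c,1)$ acts on it with absolute value $|c|_F^2$. Again the homology vanishes.
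\item $U$ is a nondegenerate plane. Then $S=\{(t,g)\in E^\times\times\GL_2(F):N_{E/F}(t)=\det g\}$, and $\kappa=\delta_S=1$ on $S$.
\end{itemize}
Only the last orbit remains, so
\[m=\dim\Hom_{\GL_2(F)}(\pi,\C)+\dim\Hom_{\GL_2(F)}(\pi,\omega_{E/F}).\]
By Theorem \ref{GL}(b) and multiplicity one \cite{Fl}, this is $1$ if $\phi_\pi^*\cong\phi_\pi$ and $0$ otherwise. The same condition decides whether $\nu^{1/2}\phi_\pi\oplus\nu^{-1/2}\phi_\pi$ is conjugate-orthogonal.
\end{proof}

\begin{remark}\label{speh}
Here $\Pi$ is the Langlands quotient of $\nu^{1/2}\pi\times\nu^{-1/2}\pi$. By \cite{Ma2}, this Speh representation is $\GL_4(F)$-distinguished if and only if $\pi$ is $\GL_2(F)$-distinguished. If $\pi$ is the Steinberg representation, whose parameter is conjugate-symplectic, then $m(\tau)=1$ although $\Pi$ is not distinguished.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}
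Part (i) is Corollary \ref{nongeneric}. For exceptional $\tau$, formula \eqref{formula} is Proposition \ref{exceptional}. Let $\tau$ be generic and not exceptional. Proposition \ref{values} and the inequality $h_{4,0}\le h_{5,1}$ give $h_{3,3}=a$, $h_{4,0}=b$ and $h_{2,2}\ge b$. With Proposition \ref{half}, the rest of \eqref{ineq} reads
\[h_{2,2}+b\le m\le a+b,\qquad a\le h_{2,2}+d(-1/2).\]
If $h_{2,2}\neq0$, then $1+b\le m\le a+b$, so $m=a+b$. If $h_{2,2}=0$, then $b=0$ and $m\le a\le d(-1/2)$, so $m=a$ by Proposition \ref{minushalf}. This proves \eqref{formula}.

Part (iii) follows, using Lemma \ref{six} and Theorem \ref{GL}(b) for its last sentence. For (ii), put $\phi_i=\phi_{\pi_i}$. Each $\phi_i$ is irreducible or of the form $\chi\oplus\chi^{-1}\omega_\tau$. So $\phi_1$ and $\phi_2$ are isomorphic or disjoint, and the pair $\{\phi_1,\phi_2\}$ is determined by $\phi_\tau$ and $\omega_\tau$. As $\omega_\tau^*=\omega_\tau$, the operation $*$ permutes this pair whenever $\phi_\tau^*\cong\phi_\tau$. Consequently $a=1$ if and only if $\phi_2\cong\phi_1^*$ or both $\phi_i$ are conjugate-orthogonal. Moreover, if $\phi_1^*\cong\phi_1$, then $\phi_1$ is conjugate-orthogonal or conjugate-symplectic, since its determinant is trivial on $F^\times$. Theorem \ref{GL}(b),(c) now turns \eqref{formula} into the table in (ii). \qed

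\section{The Prasad conjecture for $\GSp_4$}\label{s:prasad}
Put $\phi=\phi_\tau$ and $\mu=\omega_\tau$. Fix $s\in W_F\setminus W_E$ and a character $\eta$ of $E^\times$ extending $\omega_{E/F}$. In this section, ``the twist'' means tensoring with $\omega_{E/F}$, and $\Ind$ is induction from $WD_E$ to $WD_F$.

\subsection{The extensions of a parameter}
An extension of $\phi$ sends $s$ to $A\rtimes\sigma$, where $A\in\GSp_4(\C)$ satisfies
\[A\phi(t)A^{-1}=\mu(t)\phi(sts^{-1})\quad(t\in WD_E),\qquad A^2=\mathrm{sim}(A)\,\phi(s^2).\]
Taking similitudes gives $\mu\mu^\sigma=1$ and $\mu(s^2)=1$, that is, $\mu|_{F^\times}=1$. Both sides in Theorem \ref{prasad} vanish without this condition, so we assume it.

Conjugation by a scalar $z$ multiplies $A$ by $z^2$. We may thus take $A\in\Sp_4(\C)$, up to sign and up to conjugation by the centralizer of $\phi$. Write $\mu=\alpha^\sigma/\alpha$ for a character $\alpha$ of $E^\times$, and put $\mu_F=\alpha|_{F^\times}$. By a \emph{lift} of a representation $\rho$ of $WD_E$ we mean an extension of $\rho\alpha$ to $WD_F$ which is symplectic with similitude $\mu_F$. The rule $s\mapsto\alpha(s^2)^{1/2}A$ matches the elements $A$ with the lifts of $\phi$. A $\GSp_4(\C)$-valued parameter is determined by its underlying representation and its similitude \cite{GT1}. Hence $F(\phi)$ is the set of lifts of $\phi$, up to isomorphism and the twist.

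\begin{lemma}\label{lifts}\leavevmode
\begin{enumerate}[(a)]
\item A representation which has a lift is conjugate-symplectic.
\item If $\rho$ is irreducible, conjugate-symplectic, and symplectic with similitude $\mu$, then it has exactly two lifts, and the twist exchanges them.
\item If $\rho$ is two-dimensional and conjugate-symplectic with $\det\rho=\mu$, then it has one lift up to the twist. The twist fixes this lift if and only if $\rho$ is a sum of two characters extending $\omega_{E/F}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $s$ act in the lift by $\alpha(s^2)^{1/2}A$. The form $\beta(v,w)=\langle v,A^{-1}w\rangle$ satisfies $\beta(\rho(t)v,\rho(sts^{-1})w)=\beta(v,w)$ and $\beta(v,\rho(s^2)w)=-\beta(w,v)$. This computation, as in \cite[\S6]{Lu}, is valid for any character $\alpha$.

(b) Since $\rho^\sigma\cong\rho^\vee\cong\rho\mu^{-1}$, the representation $\rho\alpha$ is $\sigma$-invariant and has two extensions. By Schur's lemma they are symplectic with a common similitude, which is $\mu_F$ or $\mu_F\omega_{E/F}$. In the second case, (a) applied to $\alpha\eta$ makes $\rho\eta^{-1}$ conjugate-symplectic, which is impossible.

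(c) By (b) we may take $\rho=\chi_1\oplus\chi_2$. If $\chi_2=\chi_1^*$, then $\chi_1\alpha$ is $\sigma$-invariant. The lifts are then $\xi\oplus\xi^{-1}\mu_F$ for its two extensions $\xi$, and the assertion follows from $\xi^2=\chi_1|_{F^\times}\mu_F$. Otherwise both $\chi_i$ extend $\omega_{E/F}$. The only extension of $\rho\alpha$ is then $\Ind(\chi_1\alpha)$, and its determinant is $\mu_F$.
\end{proof}

\subsection{Proof of Theorem \ref{prasad}}
The left side is $m(\tau')$, where $\tau'=\tau\otimes(\eta\circ\lambda)$. A nongeneric member of a generic $L$-packet is a theta lift from $\GO_{4,0}(E)$ by \cite{GT1}, so Theorem \ref{main}(i) applies to it. For generic $\tau$ the left side is $a(\tau')+b(\tau')$. Here $a(\tau')=1$ means that $\phi$ is conjugate-symplectic. Likewise $b(\tau')=1$ means that $\tau$ is endoscopic, both $\phi_i=\phi_{\pi_i}$ are conjugate-symplectic, and neither is a sum of two \emph{distinct} characters extending $\omega_{E/F}$. By Lemma \ref{lifts}(a), we may assume that $\phi$ is conjugate-symplectic.

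\subsubsection{The non-endoscopic case}
We need $|F(\phi)|=1$. For irreducible $\phi$ this is Lemma \ref{lifts}(b). Otherwise $\phi=\rho\oplus\rho^\vee\mu$, with $\rho$ irreducible and $\det\rho\neq\mu$. If $\rho^*\cong\rho^\vee\mu$, then $\rho\alpha$ has two extensions $\tilde\rho$. The lifts are the representations $\tilde\rho\oplus\tilde\rho^\vee\mu_F$, and they form one class. If $\rho^*\not\cong\rho^\vee\mu$, then $\rho$ is conjugate-symplectic and the only extension of $\phi\alpha$ is the irreducible representation $\Ind(\rho\alpha)$. It is a lift, because its exterior square contains $\mathrm{As}^-(\rho)\otimes\mu_F$ and the Asai representation $\mathrm{As}^-(\rho)$ contains the trivial one \cite[\S7]{GGP}.

\subsubsection{The endoscopic case}
A lift which is an orthogonal sum of two planes is a sum of lifts of $\phi_1$ and $\phi_2$. We claim that any other lift is fixed by the twist. If it is irreducible, it is induced. If not, it is $\tilde\rho\oplus\tilde\rho^\vee\mu_F$ with $\tilde\rho$ irreducible and $\det\tilde\rho\ne\mu_F$. Then either $\tilde\rho$ is induced, or it restricts to some $\phi_i\alpha$ and $\tilde\rho^\vee\mu_F\cong\tilde\rho\,\omega_{E/F}$. This proves the claim. There is at most one lift fixed by the twist, since its trace vanishes off $WD_E$.

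If the $\phi_i$ are not both conjugate-symplectic, then $\phi_2\cong\phi_1^*$, as in \S\ref{s:proof}. So $\Ind(\phi_1\alpha)$ is a lift, and it is the only one.

If both are conjugate-symplectic, choose lifts $\tilde\phi_i$. Now every lift of $\phi$ is a sum of lifts of the $\phi_i$. For $\phi_1\not\cong\phi_2$ this holds because the $\phi_i\alpha$ are disjoint and $\sigma$-invariant. For $\phi_1\cong\phi_2$ it holds because $\tilde\phi_1\oplus\tilde\phi_1\omega_{E/F}$ is the lift fixed by the twist. Thus $F(\phi)$ consists of the classes of $\tilde\phi_1\oplus\tilde\phi_2$ and $\tilde\phi_1\oplus\tilde\phi_2\omega_{E/F}$. They coincide exactly when the twist fixes some $\tilde\phi_i$. By Lemma \ref{lifts}(c), $|F(\phi)|=1+b(\tau')$, except when $b(\tau')=1$ and some $\phi_i$ is $\chi\oplus\chi$ with $\chi|_{F^\times}=\omega_{E/F}$. In that case $|F(\phi)|=1$. \qed

\begin{remark}\label{degree}
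In the last case, the parameter $\chi\nu^z\oplus\chi\nu^{-z}\oplus\phi_2$ has two extensions for small $z\neq0$, and they merge at $z=0$. Prasad's formula \cite{P3} weights each extension by the degree of the base change map, which accounts for the multiplicity $2$. Lu uses this weight for the corresponding parameters of $\PGSp_4$ in \cite[\S7]{Lu}.
\end{remark}

\end{document}
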